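\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\wt}{{\rm wt}}
\newcommand{\Pcal}{{\mathcal P}}
\newcommand{\Lcal}{{\mathcal L}}
\newcommand{\U}{{\rm U}}
\newcommand{\D}{{\rm D}}
\newcommand\qbin[2]{{\left[\begin{matrix} #1 \\ #2 \end{matrix} \right]}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Rank parity blocks at several thresholds]
{Enumeration of partitions with prescribed rank parity blocks at several thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\footnotetext[1]{AMS Classification Numbers: Primary, 05A17; Secondary, 05A30, 11P81.}

\noindent{\footnotesize{\bf Abstract.}
Seo and Yee enumerated the partitions whose $d$ successive ranks fall into $m$ blocks of positive and nonpositive ranks. The ranks can be cut into blocks at any other threshold as well. We determine the joint generating function for the numbers of blocks at an arbitrary finite set of thresholds, and we refine it by the outermost and innermost hooks. We also obtain a subtraction-free extension of the Seo--Yee formula to the $(k,i)$-parity blocks of Andrews.}

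\section{Introduction}

The rank of a partition goes back to F. Dyson \cite{dyson}, and A. O. L. Atkin \cite{atkin} extended it to a sequence of successive ranks. G. E. Andrews \cite{sieve} and D. M. Bressoud \cite{bressoud} proved identities of Rogers--Ramanujan type by sieving on the oscillations of this sequence between two bounds. The same oscillations reappeared as parity blocks in the theory of singular overpartitions \cite{singular, sy-over}.

We write a partition $\lambda$ as a Frobenius symbol
\[
\left(\begin{array}{cccc} x_1&x_2&\cdots&x_d\\ y_1&y_2&\cdots&y_d\end{array}\right),
\]
where $x_1>\cdots>x_d\ge0$, $y_1>\cdots>y_d\ge 0$ and $|\lambda|=\sum_j(x_j+y_j+1)$. Its successive ranks are $r_j=x_j-y_j$. For an integer $t$, called a threshold, a \emph{$t$-block} is a maximal run of consecutive columns whose ranks are all $>t$ or all $\le t$. Let $b_t(\lambda)$ be the number of $t$-blocks. For instance,
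\[
\left(\begin{array}{cccc} 9&6&5&2\\ 7&6&2&1\end{array}\right)
\]
has ranks $2,0,3,1$, so $b_0=3$, $b_1=4$ and $b_2=3$.

Let $\Pcal_d^+$ and $\Pcal_d^-$ be the sets of partitions with $d$ columns and with $r_d\ge1$ and $r_d\le 0$, respectively. Replacing each column $(x_j,y_j)$ by $(y_j+1,x_j)$ is a bijection from $\Pcal_d^-$ to $\Pcal_d^+$ that adds $d$ to the size and turns $b_t$ into $b_{-t}$. It is therefore enough to treat $\Pcal_d^+$.

As usual, $(a;q)_n=\prod_{j=0}^{n-1}(1-aq^j)$. We write $(q)_n$ for $(q;q)_n$ and put $1/(q)_n=0$ for $n<0$. The Gaussian coefficient $\qbin{n}{j}$ is $(q)_n/((q)_j(q)_{n-j})$ for $0\le j\le n$ and is zero otherwise. S. Seo and A. J. Yee found the distribution of $b_0$.

\begin{theorem}[{\cite[Theorem 1.1]{sy}}]\label{thm:sy}
For $d\ge m\ge1$,
\[
\sum_{\lambda\in\Pcal_d^+,\ b_0(\lambda)=m}q^{|\lambda|}
=\frac{q^{d^2+d+\binom m2}}{(q)_{2d}}\,\frac{1-q^m}{1-q^d}\qbin{2d}{d+m}.
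\]
\end{theorem}

Subsequently, S. Elizalde \cite{eli1,eli2} counted lattice paths by major index, descents and crossings of one horizontal line, and announced applications to sign changes of successive ranks. S. Corteel, Elizalde and C. Savage \cite{ces} counted partitions in a rectangle with $d$ columns and all ranks above a given bound. We know of no earlier formula for the numbers of blocks at two different thresholds jointly. The purpose of this paper is to give one for any number of thresholds.

A \emph{path} of length $\ell(z)=\ell\ge0$ is a sequence of integers $z=(z_0,\ldots,z_\ell)$ whose steps $z_j-z_{j-1}$ are $+1$ or $-1$, written $\U$ and $\D$. A \emph{corner} is an index $0<j<\ell$ with $z_{j-1}=z_{j+1}$. Let $c(z)$ be the number of corners and $\tau(z)$ their sum. Put $\kappa(z)=c(z)+1$ if $z$ begins with $\D$, and $\kappa(z)=c(z)$ otherwise. A step between $t$ and $t+1$ has \emph{level} $t$, and a \emph{burst} is a maximal run of consecutive steps of the same level.

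Fix a finite set $T$ of thresholds. Let $u_t$ be an indeterminate for $t\in T$, and let $u_t=1$ for $t\notin T$. Give a burst of $n$ steps at level $t$ the weight
\begin{equation}\label{eq:burst}
u_t\quad\text{if } n=1,\qquad\qquad u_t^n-u_t^{n-2}\quad\text{if }n\ge2,
\end{equation}
except that the last burst has weight $u_t^n-u_t^{n-1}$. Let $\wt(z)$ be the product of the weights of the bursts, multiplied by $1-u_{z_0-1}$ if $z_0\ge2$. Our main result is the following.

\begin{theorem}\label{thm:main}
For every finite set $T$ of integers and every $d\ge1$,
\begin{equation}\label{eq:main}
\sum_{\lambda\in\Pcal_d^+}q^{|\lambda|}\prod_{t\in T}u_t^{b_t(\lambda)-1}
=\frac{q^{d^2}}{(q)_{2d}}\sum_{z}\wt(z)\,q^{dz_0+\ell(z)+\tau(z)}\qbin{2d-1}{d+\kappa(z)},
\end{equation}
where $z$ runs over the paths with $z_0\ge1$. The number of nonzero terms on the right is finite, and is bounded in terms of $d$ and $|T|$ alone.
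\end{theorem}

When $T=\{0\}$, only two paths contribute to each power of $u_0$, and they give Theorem~\ref{thm:sy}. For general $T$, we reduce the sum to a linear system of $q$-difference equations in Section~\ref{sec5}. For two thresholds this system has a solution in basic hypergeometric series. Let $\Lcal_d$ be the linear map on power series in $\xi$ given by
\[
\Lcal_d(\xi^j)=\frac{q^{d^2+d+\binom{j+1}2}}{(q)_{2d}}\qbin{2d-1}{d+j}.
\]
For $L\ge1$, with $w_j=v$ for odd $j$ and $w_j=u$ for even $j$, put
\begin{align*}
S(u,v)&=\sum_{n\ge1}\xi^{n-1}q^{L\binom{n+1}2}\frac{w_n-1}{1-w_n\xi q^{nL}}\prod_{j=1}^{n-1}\frac{w_j^2-1}{1-w_j^2\xi^2q^{2jL}},\\
X(u,v)&=\frac{1-\xi}{1-u\xi}+\frac{1-\xi^2}{1-u^2\xi^2}\,S(u,v),\\
Y(u,v)&=\frac{1-\xi}{1-u\xi}+\frac{u\xi(1-\xi^2)}{1-u^2\xi^2}\,S(u,v).
\end{align*}

\begin{theorem}\label{thm:two}
For $d,L\ge1$,
\begin{align*}
\sum_{\lambda\in\Pcal_d^+}q^{|\lambda|}u^{b_0(\lambda)-1}v^{b_{-L}(\lambda)-1}&=\Lcal_d\bigl(Y(u,v)\bigr),\\
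\sum_{\lambda\in\Pcal_d^+}q^{|\lambda|}u^{b_0(\lambda)-1}v^{b_{L}(\lambda)-1}&=\Lcal_d\bigl(X(u,v)+(1-v)q^{dL}Y(v,u)\bigr).
\end{align*}
\end{theorem}

We can also prescribe the first and last columns, and with them the largest part and the number of parts. Let $\wt_0(z)$ be the product of the weights \eqref{eq:burst} over all the bursts of $z$, including the last.

\begin{theorem}\label{thm:hooks}
Let $d\ge2$, $x_1>x_d\ge0$ and $y_1>y_d\ge0$. Put $h=x_1+y_1-x_d-y_d-2$ and $e=(d-2)^2+x_1+y_1+(d-1)(x_d+y_d+2)$. Then
\begin{equation}\label{eq:hooks}
\sum_{\lambda}q^{|\lambda|}\prod_{t\in T}u_t^{b_t(\lambda)-1}
=\sum_z\wt_0(z)\,q^{e+\tau(z)}\qbin{\frac{h+\ell(z)}2-c(z)}{d-2-c(z)}\qbin{\frac{h-\ell(z)}2+c(z)}{d-2+c(z)}.
\end{equation}
Here $\lambda$ runs over the partitions with $d$ columns, first column $(x_1,y_1)$ and last column $(x_d,y_d)$, and $z$ runs over the paths from $x_d-y_d$ to $x_1-y_1$.
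\end{theorem}

Theorems~\ref{thm:main} and \ref{thm:hooks} are cases of Theorem~\ref{thm:general}. That theorem also allows one to prescribe the order in which the thresholds are crossed, and it gives the joint distribution of the parity blocks of Andrews for any finite family of pairs $(k,i)$.

Let us recall these blocks \cite{singular, sy-over}. For $k\ge3$ and $1\le i\le k-1$, a column is positive if its rank is at least $k-i-1$, negative if its rank is at most $1-i$, and neutral otherwise. The blocks correspond to the maximal runs of one sign that remain when the neutral columns are ignored. Let $A_{k,i}(m,d)$ be the generating function for partitions with $d$ columns and $m$ such blocks, the last one positive. By conjugation, $A_{k,k-i}(m,d)$ counts those whose last block is negative. Theorem~\ref{thm:sy} evaluates $A_{3,1}(m,d)$.

\begin{theorem}\label{thm:ki}
For $k\ge3$, $1\le i\le k-1$ and $d\ge m\ge1$,
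\begin{multline}\label{eq:alt}
A_{k,i}(m,d)=\frac{q^{d^2}}{(q)_{2d}}\sum_{j\ge m}(-1)^{j-m}q^{(k-2)\binom j2+(k-i-1)j}\\
\times\left(\qbin{2d}{d+j}-q^{(2j+1)(i-1)}\qbin{2d}{d+j+1}\right).
\end{multline}
If $i\le(k+1)/2$ and $g=\lfloor(k-3)/2\rfloor$, then also
\begin{equation}\label{eq:multi}
A_{k,i}(m,d)=\sum_{d=n_0\ge n_1\ge\cdots\ge n_g\ge m}
\frac{q^{n_0^2+\cdots+n_g^2+n_{i-1}+\cdots+n_g}}{(q)_{n_0-n_1}\cdots(q)_{n_{g-1}-n_g}}\,K(n_g),
\end{equation}
where
\[
K(n)=\begin{cases}
\dfrac{q^{\binom m2}(1-q^m)}{(1-q^n)(q)_{n-m}(q)_{n+m}}&\text{if $k$ is odd},\\[3ex]
\displaystyle\sum_{j=m}^n\frac{q^{j+m(m-1)}(1-q^{2m})(q^2;q^2)_{j-1}}{(q^2;q^2)_n(q)_{j-m}(q)_{j+m}}&\text{if $k$ is even}.
\end{cases}
\]
\end{theorem}

Every term of \eqref{eq:multi} has nonnegative coefficients. Remark~\ref{rem:rest} gives a formula with the same property for $i>(k+1)/2$. Of our results, Theorem~\ref{thm:ki} is the closest to earlier work. The argument for \eqref{eq:alt} is the sieve of \cite{sieve,bressoud} with $d$ held fixed; see also \cite[Theorem 3.1]{sy-over}. The step from \eqref{eq:alt} to \eqref{eq:multi} uses Bailey's lemma, and X. Ding and L. H. Sun \cite{dingsun} obtained multiple sums of Andrews--Gordon type for truncated theta series from the Bailey lattice.

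In Section~\ref{sec2}, we prove an inversion formula for paths. In Section~\ref{sec3}, we count the partitions whose ranks satisfy an alternating list of inequalities. These results are combined in Section~\ref{sec4} to prove Theorems~\ref{thm:main} and \ref{thm:hooks}. Theorems~\ref{thm:two} and \ref{thm:ki} are proved in Section~\ref{sec5}.

\section{Lattice paths}\label{sec2}

A path is determined by its initial point and its word in $\U$ and $\D$. We write $1$ for the empty word, and we work with formal linear combinations of paths. For paths $z$ and $\gamma$, we write $z\preceq\gamma$ if $z_0=\gamma_0$ and the sequence $z$ is a subsequence of the sequence $\gamma$.

\subsection{An inversion formula}
The word of a burst $B$ alternates between $\U$ and $\D$. Let $B'$ be $B$ without its last step. Let $B''$ be $B$ without its last two steps, with $B''=0$ if $B$ has only one step. If $z$ has bursts $B_1,\ldots,B_n$, define
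\begin{align*}
\partial z&=(B_1-B_1'')\cdots(B_{n-1}-B_{n-1}'')(B_n-B_n''),\\
\partial^* z&=(B_1-B_1'')\cdots(B_{n-1}-B_{n-1}'')(B_n-B_n').
\end{align*}
The product is concatenation, and every path in the expansion starts at $z_0$. For a path of length zero, put $\partial z=\partial^*z=z$. For example, $\partial^*(\D\D\U\U)=\D(\D\U-1)(\U-1)$.

The next lemma is an analogue for paths of A. Bj\"orner's description of the M\"obius function of subword order \cite{bjorner}.

\begin{lemma}\label{lem:inv}
For every path $\gamma$,
\[
\gamma=\sum_{z\preceq\gamma}\partial^*z
\qquad\text{and}\qquad
\gamma=\sideset{}{'}\sum_{z\preceq\gamma}\partial z,
\]
where the second sum is restricted to the paths $z$ with the same final point as $\gamma$.
\end{lemma}

\begin{proof}
We use induction on the length of $\gamma$, length zero being clear. By symmetry, assume that $\gamma=\U\tilde\gamma$, where $\gamma$ starts at $s$ and $\tilde\gamma$ at $s+1$. Then:
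\begin{itemize}
\item[(a)] $\U w\preceq\gamma$ if and only if $w\preceq\tilde\gamma$;
\item[(b)] if $z$ begins with $\D$, then $z\preceq\gamma$ if and only if $\D z\preceq\tilde\gamma$.
\end{itemize}
Statement (a) is immediate, and (b) holds because $\tilde\gamma$ must visit $s$ before it visits $s-1$.

We claim that
\[
\partial^*(\U w)=\U\,\partial^*w-
\begin{cases}
1&\text{if }w=1,\\
\partial^*z&\text{if $w=\D z$ and $z$ begins with $\D$},\\
0&\text{otherwise},
\end{cases}
\]
and
\[
\partial(\U w)=\U\,\partial w-
\begin{cases}
\partial z&\text{if $w=\D z$ and $z$ does not begin with $\U$},\\
0&\text{otherwise}.
\end{cases}
\]
If $w$ begins with $\U$, the added step is a burst by itself and contributes the factor $\U$. If $w$ begins with $\D\U$, its first burst $B$ is replaced by $\U B$, and $(\U B)'=\U B'$ and $(\U B)''=\U B''$. If $w=\D z$ and $z$ begins with $\D$, the first factor $\D$ is replaced by $\U\D-1$. The cases $w=1$ and $w=\D$ are checked directly. This proves the claim.

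Now sum the first formula over $w\preceq\tilde\gamma$. By (a) and (b), the subtracted terms are exactly the $\partial^*z$ for those $z\preceq\gamma$ that do not begin with $\U$. Hence
\[
\sum_{z\preceq\gamma}\partial^*z=\U\sum_{w\preceq\tilde\gamma}\partial^*w=\U\tilde\gamma=\gamma.
\]
The same argument applies to $\partial$ and the restricted sums. There the term $z=1$ occurs if and only if $\gamma$ ends at $s$, which is the case if and only if the term $w=\D$ occurs.
\end{proof}

\subsection{Zigzags}
A \emph{zigzag} of length $p\ge0$ is a list of $p$ conditions, alternately of the forms ``$\ge a_j$'' and ``$\le a_j$'', in which the bound of each condition of the first form is strictly greater than the bounds of the adjacent conditions. A sequence of integers \emph{contains} the zigzag if it has a subsequence of length $p$ satisfying the conditions in order.

For a path $z$, let $Z(z)$ be the zigzag with the condition ``$\ge z_j$'' for each corner $j$ that is a peak, and ``$\le z_j$'' for each corner $j$ that is a valley. Let $Z^*(z)$ be obtained by appending ``$\ge z_\ell$'' if $z$ ends with $\U$, and ``$\le z_\ell$'' if $z$ ends with $\D$. Both zigzags are empty if $\ell=0$.

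Let $\langle\rho_0,\ldots,\rho_n\rangle$ denote the path that goes monotonically from each $\rho_j$ to $\rho_{j+1}$.

\begin{lemma}\label{lem:zig}
Let $n\ge1$, let $\gamma=\langle\rho_0,\ldots,\rho_n\rangle$, and let $z$ start at $\rho_0$.
\begin{enumerate}
\item[(i)] $z\preceq\gamma$ if and only if $(\rho_1,\ldots,\rho_n)$ contains $Z^*(z)$.
\item[(ii)] If $z$ ends at $\rho_n$, then $z\preceq\gamma$ if and only if $(\rho_1,\ldots,\rho_{n-1})$ contains $Z(z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A path takes all intermediate values. So if the zigzag is contained, then $\gamma$ passes through the monotone pieces of $z$ in order, and $z\preceq\gamma$.

Conversely, let $z\preceq\gamma$, and let $a_1,\ldots,a_p$ be the bounds of the zigzag. Choose positions $0=i_0<i_1<\cdots<i_p$ with $\gamma_{i_j}=a_j$ for $j\ge1$ from an occurrence of $z$, and let $i_{p+1}$ be the final position of $\gamma$. For $j=1,\ldots,p$ in turn, move $i_j$ to a position in $[i_{j-1},i_{j+1}]$ where $\gamma$ is largest if the $j$-th condition is ``$\ge a_j$'', and smallest otherwise. The condition still holds there. Since the values alternate strictly, the new position is not an endpoint of the interval, except that in (i) the new $i_p$ may be the final position. So each $i_j$ becomes a corner of $\gamma$ or, in this exceptional case, the position of $\rho_n$. Every corner is the position of one of $\rho_1,\ldots,\rho_{n-1}$, and the lemma follows.
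\end{proof}

\section{Zigzags and partitions}\label{sec3}

We say that a partition with $n$ columns contains a zigzag if $(r_n,\ldots,r_1)$ does. An integer $a$ \emph{overshoots} the condition ``$\ge a_j$'' if $a>a_j$, and it overshoots ``$\le a_j$'' if $a<a_j$. For a zigzag $Z$ with bounds $a_1,\ldots,a_p$ and an integer $a_0$, put
\[
\ell_j=|a_1-a_0|+\cdots+|a_j-a_{j-1}|,\qquad \sigma(Z,a_0)=\ell_1+\cdots+\ell_p,
\]
with $\ell_0=0$. Thus $\sigma(Z(z),z_0)=\tau(z)$ and $\sigma(Z^*(z),z_0)=\ell(z)+\tau(z)$.

Let $F_Z(M,N,n)$ be the generating function for partitions that have $n$ columns, largest part at most $M$ and at most $N$ parts, and that contain $Z$. The case $p=1$ of the next result is equivalent to \cite[Theorem 1.5]{ces}. For oscillations between two fixed bounds, closely related formulas and recurrences appear in \cite{sieve, abbbfv, bressoud, km}. We need bounds that vary from one condition to the next.

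\begin{proposition}\label{prop:box}
Let $M,N,n\ge0$, and let $Z$ have length $p$. If $p\ge1$, assume that $0$ does not overshoot the first condition and that $M-N$ does not overshoot the last. With $a_0=0$, put $\sigma=\sigma(Z,0)$ and $\Lambda=\ell_p+|a_p-(M-N)|$. Then
\[
F_Z(M,N,n)=q^{n^2+\sigma}\qbin{A}{n-p}\qbin{B}{n+p},
\]
where $A=(M+N+\Lambda)/2-p$ and $B=(M+N-\Lambda)/2+p$.
\end{proposition}

\begin{proof}
Denote the right-hand side by $\tilde F_Z(M,N,n)$. We use induction on $p$, and for fixed $p$ on $M+N$. For $p=0$ we have $\{A,B\}=\{M,N\}$, and the formula is the Durfee square decomposition.

Let $p\ge1$. Both sides vanish if $n<p$, so let $n\ge p$. If $\min(M,N)=0$, both sides vanish again, because $\Lambda\ge|M-N|$ gives $B\le p$. So let $M,N\ge1$. By conjugation, we may assume that the last condition is ``$\ge a_p$''. Then $M-N\le a_p$, and throughout this range
\[
A=N+\frac{\ell_p+a_p}2-p,\qquad B=M-\frac{\ell_p+a_p}2+p.
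\]
We will use the recurrence
\begin{equation}\label{eq:pascal}
\qbin{C}{j}-\qbin{C-1}{j}=q^{C-j}\qbin{C-1}{j-1},
\end{equation}
which holds for all pairs of integers $(C,j)\ne(0,0)$.

\begin{itemize}
\item Case 1: $M-N<a_p$. A first column $(M-1,N-1)$ has rank $M-N$, so it cannot be used in an occurrence of $Z$. Removing it gives
\begin{multline*}
\qquad F_Z(M,N,n)-F_Z(M-1,N,n)-F_Z(M,N-1,n)\\
+F_Z(M-1,N-1,n)=q^{M+N-1}F_Z(M-1,N-1,n-1).
\end{multline*}
All the rectangles here satisfy the hypothesis. Applying \eqref{eq:pascal} to both factors and using $A+B=M+N$, we see that $\tilde F_Z$ satisfies the same relation, unless $A=0$ and $n=p$. In that case $B=2p-\Lambda<n+p$, since $\Lambda\ge1$, and every term of the relation for $\tilde F_Z$ is zero.

\item Case 2: $M-N=a_p$. Let $Z'$ be $Z$ without its last condition. If the largest part equals $M$, then $r_1\ge M-N=a_p$. So the first column satisfies the last condition of $Z$ and, if $p\ge2$, fails the last condition of $Z'$. Such a partition therefore contains $Z$ if and only if it contains $Z'$, that is,
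\[
\qquad F_Z(M,N,n)-F_Z(M-1,N,n)=F_{Z'}(M,N,n)-F_{Z'}(M-1,N,n).
\]
The induction hypothesis applies to $Z'$ in both rectangles, since $M-1-N\ge a_{p-1}$ when $p\ge2$. As $\Lambda=\ell_p$, the right-hand side equals
\begin{multline*}
\qquad q^{n^2+\sigma-\ell_p}\left(\qbin{A+1}{n-p+1}-\qbin{A}{n-p+1}\right)\qbin{B-1}{n+p-1}\\
=q^{n^2+\sigma-\ell_p+A-n+p}\qbin{A}{n-p}\qbin{B-1}{n+p-1}.
\end{multline*}
On the other hand, \eqref{eq:pascal} gives
\[
\qquad \tilde F_Z(M,N,n)-\tilde F_Z(M-1,N,n)=q^{n^2+\sigma+B-n-p}\qbin{A}{n-p}\qbin{B-1}{n+p-1}.
\]
These two expressions agree because $A-B=\ell_p-2p$.
\end{itemize}
In each case the induction hypothesis yields $F_Z(M,N,n)=\tilde F_Z(M,N,n)$.
\end{proof}

Put $G_p(n)=1/((q)_{n-p}(q)_{n+p})$. Letting $M$ and $N$ tend to infinity with $M-N=a_p$, we obtain the following.

\begin{corollary}\label{cor:free}
Let $Z$ have length $p$, and assume that $0$ does not overshoot its first condition. Then the partitions with $n$ columns that contain $Z$ have generating function $q^{n^2+\sigma(Z,0)}G_p(n)$.
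\end{corollary}

\begin{proposition}\label{prop:half}
Let $d\ge1$, and let $z$ be a path starting at $s\ge1$. The partitions with $d$ columns and $r_d\ge s$ that contain $Z^*(z)$ have generating function
\[
\frac{q^{d^2+ds+\ell(z)+\tau(z)}}{(q)_{2d}}\qbin{2d-1}{d+\kappa(z)}.
\]
\end{proposition}

\begin{proof}
Fix the last column of $\lambda$, with rank $\rho\ge1$. Delete it, and subtract $x_d+1$ from the top row and $y_d+1$ from the bottom row. The result is an arbitrary partition $\mu$ with $d-1$ columns. The ranks have decreased by $\rho$, and $|\lambda|=|\mu|+2d-1+d(2y_d+\rho)$. Let $Z$ be a zigzag of length $p$ whose first condition is not overshot by $\rho$. Summing over $y_d$ and using Corollary~\ref{cor:free}, we find that the partitions with $r_d=\rho$ for which $(r_{d-1},\ldots,r_1)$ contains $Z$ have generating function
\begin{equation}\label{eq:rho}
\frac{q^{d^2}}{1-q^{2d}}\,q^{d\rho+\sigma(Z,\rho)}G_p(d-1).
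\end{equation}

Now let $Z=Z^*(z)$ have length $p$, and put $\sigma=\ell(z)+\tau(z)$. We sum over $\rho\ge s$, omitting the common factor $q^{d^2+ds+\sigma}/(1-q^{2d})$. It suffices to show that the result is $1/((q)_{d-1-\kappa}(q)_{d+\kappa})$, where $\kappa=\kappa(z)$.

Suppose that $z$ does not begin with $\U$, so that $\kappa=p$. The last column cannot be used in an occurrence of $Z$, and $\sigma(Z,\rho)=\sigma+p(\rho-s)$. By \eqref{eq:rho}, the sum is $G_p(d-1)/(1-q^{d+p})$, as required.

Suppose that $z$ begins with $\U$, so that $\kappa=p-1$, and put $f=a_1-s$. For $s\le\rho<a_1$ the last column cannot be used, and $\sigma(Z,\rho)=\sigma-p(\rho-s)$. These values of $\rho$ contribute
\[
G_p(d-1)\sum_{j=0}^{f-1}q^{(d-p)j}=\frac{1-q^{(d-p)f}}{(q)_{d-p}(q)_{d+p-1}},
\]
both sides being zero if $p\ge d$. For $\rho\ge a_1$ the last column satisfies the first condition. The other columns must then contain the zigzag $\hat Z$ formed by the remaining conditions, and $\sigma(\hat Z,\rho)=\sigma-pf+(p-1)(\rho-a_1)$. These values of $\rho$ contribute
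\[
\frac{q^{(d-p)f}G_{p-1}(d-1)}{1-q^{d+p-1}}=\frac{q^{(d-p)f}}{(q)_{d-p}(q)_{d+p-1}}.
\]
Adding the two contributions completes the proof.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and \ref{thm:hooks}}\label{sec4}

The \emph{rank path} of a partition with $d\ge1$ columns is $\gamma(\lambda)=\langle r_d,\ldots,r_1\rangle$. It has exactly $b_t(\lambda)-1$ steps at level $t$.

Let $\varphi$ be any function from paths to a commutative ring, extended linearly. The thresholds in $T$ cut the integers into $|T|+1$ intervals. We say that $\varphi$ \emph{depends only on $T$} if $\varphi(\gamma)$ is determined by the interval containing $\gamma_0$ together with the ordered list of the steps of $\gamma$ whose level is in $T$. For instance, the number of $(k,i)$-parity blocks of $\lambda$ is a function of $\gamma(\lambda)$ that depends only on $\{1-i,\,k-i-2\}$. Any function of finitely many such numbers depends only on the union of the corresponding sets.

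For a path $z$ with $z_0\ge1$, put
\[
\delta z=\begin{cases}\partial^*z&\text{if }z_0=1,\\ \partial^*z-\U\,\partial^*z&\text{if }z_0\ge2,\end{cases}
\]
where the paths in $\U\,\partial^*z$ start at $z_0-1$.

\begin{theorem}\label{thm:general}
Let $\varphi$ be an arbitrary function on paths.
\begin{enumerate}
\item[(i)] For $d\ge1$,
\[
\sum_{\lambda\in\Pcal_d^+}\varphi(\gamma(\lambda))\,q^{|\lambda|}
=\frac{q^{d^2}}{(q)_{2d}}\sum_{z:\,z_0\ge1}\varphi(\delta z)\,q^{dz_0+\ell(z)+\tau(z)}\qbin{2d-1}{d+\kappa(z)}.
\]
\item[(ii)] Identity \eqref{eq:hooks} holds with $\varphi(\gamma(\lambda))$ in place of $\prod_tu_t^{b_t(\lambda)-1}$ and $\varphi(\partial z)$ in place of $\wt_0(z)$.
\item[(iii)] If $\varphi$ depends only on $T$, then the number of nonzero terms in either sum over $z$ is bounded in terms of $d$ and $|T|$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) For $\lambda\in\Pcal_d^+$ and $1\le s\le r_d$, let $\gamma^{(s)}=\langle s,r_d,\ldots,r_1\rangle$. Then $\gamma^{(s-1)}=\U\gamma^{(s)}$ and $\gamma^{(r_d)}=\gamma(\lambda)$. By Lemma~\ref{lem:inv},
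\[
\gamma(\lambda)=\gamma^{(1)}+\sum_{s=2}^{r_d}\bigl(\gamma^{(s)}-\U\gamma^{(s)}\bigr)
=\sum_{s=1}^{r_d}\ \sum_{z\preceq\gamma^{(s)}}\delta z.
\]
By Lemma~\ref{lem:zig}(i), a path $z$ with $z_0\ge1$ occurs on the right if and only if $r_d\ge z_0$ and $\lambda$ contains $Z^*(z)$. Apply $\varphi$, multiply by $q^{|\lambda|}$ and sum over $\lambda$. Proposition~\ref{prop:half} evaluates the coefficient of each $\varphi(\delta z)$ and gives the stated formula. Only finitely many pairs $(\lambda,z)$ contribute to each power of $q$, so the interchange of sums is valid.

(ii) Delete the first and last columns of $\lambda$, and subtract $x_d+1$ from the top row and $y_d+1$ from the bottom row. We obtain an arbitrary partition $\mu$ with $d-2$ columns, largest part at most $M=x_1-x_d-1$, and at most $N=y_1-y_d-1$ parts. The ranks have decreased by $r_d$, and
\[
M+N=h,\qquad M-N=r_1-r_d,\qquad |\lambda|=|\mu|+e-(d-2)^2.
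\]
By Lemmas~\ref{lem:inv} and \ref{lem:zig}(ii), $\gamma(\lambda)$ is the sum of $\partial z$ over the paths $z$ from $r_d$ to $r_1$ such that $\mu$ contains the zigzag $Z(z)$ with its bounds decreased by $r_d$. Proposition~\ref{prop:box} applies to this zigzag, with $p=c(z)$, $\sigma=\tau(z)$ and $\Lambda=\ell(z)$. Applying $\varphi$ and summing over $\mu$ proves (ii).

(iii) Replacing a burst $B$ of at least two steps by $B''$ does not move the other bursts. If the level of $B$ is not in $T$, it does not change the value of $\varphi$ either, so the terms of $\varphi(\partial z)$ and of $\varphi(\delta z)$ cancel in pairs. In the same way, $\varphi(\delta z)=0$ if the last step of $z$ has level outside $T$, or if $z_0\ge2$ and $z_0-1\notin T$.

Hence a nonzero term has one of at most $|T|+1$ initial points. The steps at each of its corners, and in (i) its last step, have level in $T$. It also has $c(z)<d$, for otherwise a Gaussian coefficient vanishes. A path is determined by its initial point, its first step, and the levels at its corners and last step, and in (ii) the final point is given. This proves (iii).
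\end{proof}

Now let $\varphi(\gamma)$ be the product, over all steps of $\gamma$, of $u_t$ with $t$ the level of the step. This function depends only on $T$, and
\[
\varphi(\gamma(\lambda))=\prod_{t\in T}u_t^{b_t(\lambda)-1},\qquad \varphi(\delta z)=\wt(z),\qquad\varphi(\partial z)=\wt_0(z).
\]
Theorems~\ref{thm:main} and \ref{thm:hooks} follow.

\begin{example}
Let $T=\{0\}$. The paths of nonzero weight in \eqref{eq:main} are $(1,0,1,0,\ldots)$. The one of length $n$ has $\kappa=n$ and $\ell+\tau=\binom{n+1}2$, and its weight is $u_0^n-u_0^{n-1}$, or $1$ if $n=0$. The coefficient of $u_0^{m-1}$ is thus
\[
\frac{q^{d^2+d+\binom m2}}{(q)_{2d}}\left(\qbin{2d-1}{d+m-1}-q^m\qbin{2d-1}{d+m}\right),
\]
which simplifies to the product in Theorem~\ref{thm:sy}.
\end{example}

\begin{example}
Let $T=\{-1,0\}$ and $d=3$. Only the paths $(1,0,1)$ and $(1,0,-1,0,1)$ contribute to $u_0^2$. Their weights are $u_0^2-u_0$ and $u_0(u_{-1}^2-1)(u_0-1)$. So the partitions in $\Pcal_3^+$ with $b_0=3$ and $b_{-1}=1$ have generating function
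\[
\frac{q^{12}(q^3-q^6)}{(q)_6}=q^{15}+q^{16}+2q^{17}+\cdots.
\]
The two of size $17$ are
\[
\left(\begin{array}{c|c|c}6&2&1\\3&2&0\end{array}\right),\qquad
\left(\begin{array}{c|c|c}5&2&1\\4&2&0\end{array}\right).
\]
\end{example}

\section{Further results}\label{sec5}

\subsection{A $q$-difference system and the proof of Theorem~\ref{thm:two}}
We may assume that $0\in T$, since $u_0$ can be set equal to $1$ afterwards. For $t\in T$, let $t^+$ and $t^-$ be the next larger and next smaller elements of $T$. Define $(Qf)(\xi)=qf(q\xi)$, and put
\[
E_t=\frac{u_t-1}{1-u_t\xi},\qquad C_t=\frac{u_t(1-\xi^2)}{1-u_t^2\xi^2},\qquad R_t=\frac{(u_t^2-1)\xi}{1-u_t^2\xi^2}.
\]

\begin{proposition}\label{prop:system}
There are unique power series $\Phi_t^\uparrow$ and $\Phi_t^\downarrow$ in $\xi$, for $t\in T$, such that
\begin{equation}\label{eq:system}
\Phi_t^\uparrow=E_t+C_t\Phi_t^++R_t\Phi_t^-,\qquad
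\Phi_t^\downarrow=E_t+C_t\Phi_t^-+R_t\Phi_t^+.
\end{equation}
Here $\Phi_t^+=Q^{t^+-t}\Phi^\uparrow_{t^+}$ and $\Phi_t^-=Q^{t-t^-}\Phi^\downarrow_{t^-}$, and each is zero if the corresponding neighbor does not exist. The generating function \eqref{eq:main} equals
\[
\Lcal_d\Bigl(1+\xi\Phi_0^\downarrow+\Phi_0^++\sum_{t\in T,\ t\ge1}(1-u_t)q^{dt}\bigl(1+\xi\Phi_t^\downarrow+\Phi_t^+\bigr)\Bigr).
\]
\end{proposition}

\begin{proof}
Since $\xi$ divides $R_t$, the coefficients of $\xi^j$ are determined by the earlier coefficients, in decreasing order of $t$ for $\Phi_t^\uparrow$ and in increasing order of $t$ for $\Phi_t^\downarrow$. This gives existence and uniqueness.

Call a step of a path $z$ \emph{reversing} if it is opposite to the preceding step, and \emph{straight} otherwise. The first step is regarded as preceded by $\U$, so there are $\kappa(z)$ reversing steps. Let each step contribute one more than the number of reversing steps after it. These contributions add up to $\ell(z)+\tau(z)$. The reversing steps contribute $\binom{\kappa(z)+1}2$, which is accounted for by $\Lcal_d$. If $\xi$ marks reversing steps, then each straight step acts by $Q$ on the weight of the rest of the path.

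Consider the paths that begin with a step $\U$ at level $t\in T$. Weight them by their bursts as in $\wt$, without the factor for the initial point, and by all steps after the first as just described. Suppose that the first burst has $n$ steps, so that $n-1$ of them are reversing.
\begin{itemize}
\item If it is the last burst, its total weight is $\sum_{n\ge1}(u_t^n-u_t^{n-1})\xi^{n-1}=E_t$.
\item If it is not the last and $n$ is odd, its total weight is $C_t$, by \eqref{eq:burst}. A path of nonzero weight then continues upward with $t^+-t$ straight steps, the last of which begins a burst at level $t^+$.
\item If it is not the last and $n$ is even, its total weight is $R_t$. A path of nonzero weight then continues downward with $t-t^-$ straight steps, the last of which begins a burst at level $t^-$.
\end{itemize}
The paths that begin with $\D$ at level $t$ are treated symmetrically. So the two generating functions satisfy \eqref{eq:system}, and they are $\Phi_t^\uparrow$ and $\Phi_t^\downarrow$.

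Finally, a path of nonzero weight in \eqref{eq:main} starts at $t+1$ for some $t\in T$ with $t\ge0$. It has length zero, or begins with $\D$, or begins with $\U$. These three cases contribute $1$, $\xi\Phi_t^\downarrow$ and $\Phi_t^+$.
\end{proof}

Let $T=\{0,L\}$, $u_0=u$ and $u_L=v$. Then \eqref{eq:system} gives
\[
\Phi_0^+=Q^L(E_L+R_L\Phi_L^-),\qquad \Phi_L^-=Q^L(E_0+R_0\Phi_0^+).
\]
Iterating, we find $\Phi_0^+=S(u,v)$ and $\Phi_L^-=S(v,u)$. Hence
\begin{align*}
1+\xi\Phi_0^\downarrow+\Phi_0^+&=1+\xi E_0+(1+\xi R_0)S(u,v)=X(u,v),\\
1+\xi\Phi_L^\downarrow+\Phi_L^+&=1+\xi E_L+\xi C_LS(v,u)=Y(v,u).
\end{align*}
If instead $T=\{-L,0\}$ and $u_{-L}=v$, the same iteration gives $\Phi_0^-=S(u,v)$, while $\Phi_0^+=0$. So $1+\xi\Phi_0^\downarrow+\Phi_0^+=Y(u,v)$. Theorem~\ref{thm:two} now follows from Proposition~\ref{prop:system}.

\subsection{Proof of Theorem~\ref{thm:ki}}
Put $\alpha=k-i-1$, $\beta=i-1$ and $w=\alpha+\beta=k-2$. A column is positive if its rank is $\ge\alpha$, and negative if its rank is $\le-\beta$.

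A partition contains the zigzag $(\ge\alpha,\le-\beta,\ge\alpha,\ldots)$ of length $j\ge1$ if and only if it has more than $j$ blocks, or exactly $j$ blocks with the last one positive. By Corollary~\ref{cor:free}, these partitions have generating function $q^{d^2+\alpha j+w\binom j2}G_j(d)$. The same holds with the signs interchanged and $\beta$ in place of $\alpha$. Subtracting the second generating function for $j+1$ from the first for $j$, we get
\[
A_{k,i}(j,d)+A_{k,i}(j+1,d)=q^{d^2+\alpha j+w\binom j2}\bigl(G_j(d)-q^{(2j+1)\beta}G_{j+1}(d)\bigr).
\]
The alternating sum over $j\ge m$ is \eqref{eq:alt}.

For \eqref{eq:multi}, fix $m$ and write $W_{\alpha,\beta}(d)=q^{-d^2}A_{k,i}(m,d)$, which is zero for $d<m$. Put
\[
H_w(d)=q^{w\binom m2}G_m(d)\bigl(1-q^{d+m}-q^{wm}(1-q^{d-m})\bigr).
\]

\begin{lemma}\label{lem:rec}
Let $d\ge m$, $\alpha,\beta\ge0$ and $\alpha+\beta\ge1$. Then
\begin{align}
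W_{\alpha+1,\beta+1}(d)&=\sum_{n=m}^d\frac{q^{n^2}}{(q)_{d-n}}W_{\alpha,\beta}(n),\label{eq:r1}\\
W_{\alpha,0}(d)&=q^dW_{\alpha-1,1}(d)\qquad(\alpha\ge1),\label{eq:r2}\\
W_{0,\beta}(d)&=H_\beta(d)+q^dW_{1,\beta-1}(d)\qquad(\beta\ge1).\label{eq:r3}
\end{align}
Moreover, $W_{0,1}$ and $W_{1,1}$ are the functions $K$ of Theorem~\ref{thm:ki} for odd and even $k$, respectively.
\end{lemma}

\begin{proof}
Equation \eqref{eq:r1} follows from \eqref{eq:alt}, term by term, by the identity
\[
\sum_{n=j}^d\frac{q^{n^2}G_j(n)}{(q)_{d-n}}=q^{j^2}G_j(d),
\]
which is a limiting case of Bailey's lemma \cite[Chapter 3]{qseries}. A partition counted by $W_{\alpha,0}$ has $r_d\ge1$, and subtracting $1$ from its top row gives \eqref{eq:r2}.

Next, apply Proposition~\ref{prop:half} to the two paths that start at $1$ and go back and forth between $1$ and $1-w$, with $m-1$ and $m$ monotone pieces. Taking the difference, we see that the partitions with $r_d\ge1$ contribute
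\begin{equation}\label{eq:V}
q^dV_w,\qquad\text{where }V_w=\frac{H_w(d)}{1-q^{2d}},
\end{equation}
to $W_{1,w-1}(d)$. Adding $1$ to the top row shows that the partitions with $r_d\ge0$ contribute $V_\beta$ to $W_{0,\beta}(d)$. Subtracting $1$ from the bottom row maps the other partitions counted by $W_{0,\beta}$ onto those counted by $W_{1,\beta-1}$ with $r_d\le0$. Thus
\[
W_{0,\beta}(d)-V_\beta=q^d\bigl(W_{1,\beta-1}(d)-q^dV_\beta\bigr),
\]
which is \eqref{eq:r3}.

By \eqref{eq:r2} and \eqref{eq:r3}, $W_{0,1}(d)=H_1(d)/(1-q^{2d})$. Since $H_1(d)=q^{\binom m2}G_m(d)(1-q^m)(1+q^d)$, this is $K(d)$ for odd $k$.

A partition counted by $W_{1,1}$ has $r_d\ge0$. If $r_d=0$, we delete the last column as in the proof of Proposition~\ref{prop:half}, and otherwise we use \eqref{eq:V}. This gives
\[
(1-q^{2d})W_{1,1}(d)=W_{1,1}(d-1)+q^dH_2(d).
\]
Since $H_2(d)=q^{m(m-1)}(1-q^{2m})G_m(d)$, iteration gives $K(d)$ for even $k$.
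\end{proof}

The condition $i\le(k+1)/2$ says that $\beta\le\alpha+1$. For $(\alpha,\beta)=(0,1)$ and $(1,1)$, formula \eqref{eq:multi} is the last statement of Lemma~\ref{lem:rec}. Every other pair in this range reduces to one of these two as follows. If $\beta=0$, then \eqref{eq:r2} passes to $(\alpha-1,1)$ and supplies the linear term $n_0$. If $\beta\ge1$, then \eqref{eq:r1} passes to $(\alpha-1,\beta-1)$, lowering $g$ and $i$ by one and supplying one summation. Both steps stay in the range, and \eqref{eq:multi} follows by induction.

\begin{remark}\label{rem:rest}
If $\beta\ge\alpha+2$, then \eqref{eq:r1} reduces $(\alpha,\beta)$ to $(0,\beta-\alpha)$, and \eqref{eq:r3} lowers $\beta-\alpha$ by $2$. Repeating this, we reach the range of \eqref{eq:multi}. The additional terms involve $H_w$ with $w\ge2$, and
\[
H_w(d)=q^{w\binom m2}G_m(d)\bigl((1-q^{2m})+q^{2m}(1-q^{(w-2)m})(1-q^{d-m})\bigr).
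\]
Both summands have nonnegative coefficients, as one sees by dividing by the factors $1-q^{2m}$, $1-q^m$ and $1-q^{d-m}$ in the denominator of $G_m(d)$. The second summand is zero if $d=m$. So Lemma~\ref{lem:rec} yields a subtraction-free formula for every $(k,i)$.
\end{remark}

\begin{remark}
The formulas for several thresholds involve signs, and we have not found a subtraction-free form with a bounded number of terms. For three or more thresholds, we have the finite sum \eqref{eq:main} and the system \eqref{eq:system}, but no single series like the one in Theorem~\ref{thm:two}.
\end{remark}

\end{document}
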